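\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\cc}{\mathcal C}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gh}{\widehat\Gamma}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}

\title{The defect divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

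\begin{abstract}
The defect formula of Nart and Novacoski writes the defect of a simple extension of valued fields as a product over the limit augmentations in a Mac Lane--Vaqui\'e chain. In this paper we lift it to an equality of divisors on the ideal class semigroup of the valuation ring. A limit augmentation with cut $D$ and defect $p^a$ contributes the classes of $D,pD,\dots,p^{a-1}D$. We prove that, for every finite extension, the sum of these contributions is independent of the generators and of the chains. Its degree recovers the defect formula. We also determine which divisors occur, treat function fields without transcendence defect, and answer a question of Blaszczok and Kuhlmann on distances.
\end{abstract}

\maketitle

\section{Introduction}

Let $(L/K,v)$ be a finite extension of valued fields of residue characteristic $p>0$, with ramification index $e$, inertia degree $f$ and henselizations $K^h\subseteq L^h$. Its defect is
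\[
d(L/K)=\frac{[L^h:K^h]}{e\cdot f}.
\]
If $L=K(\theta)$, then the valuation $v_\theta(g)=v(g(\theta))$ on $K[x]$ is the last term of a finite chain of augmentations $\mu_0\to\cdots\to\mu_r=v_\theta$. Extending a result of Vaqui\'e \cite{Va}, Nart and Novacoski \cite[Theorem 6.14]{NN} proved that every proper chain satisfies
\begin{equation}\label{old}
d(L/K)=d(\mu_0\to\mu_1)\cdots d(\mu_{r-1}\to\mu_r).
\end{equation}
Only limit augmentations contribute to this product. The chain, and even its length, changes with the generator $\theta$ (see \cite{NN3}).

The purpose of this paper is to show that much more than the product (\ref{old}) is intrinsic. A limit augmentation is built on a family of key polynomials. Their values generate an initial segment $D$ of the divisible hull $\Gamma$ of $vL$, which we call the \emph{cut} of the augmentation. Let $[D]$ be the class of $D$ modulo translation by $vL$. Equivalently, $[D]$ is the isomorphism class of the $\oo_L$-module $\{a\in L\mid -v(a)\in D\}\cup\{0\}$. A \emph{divisor} is a formal $\Z$-linear combination of such classes, and its \emph{degree} is the sum of its coefficients. We write
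\[
\seg{D}{p^a}=[D]+[pD]+\cdots+[p^{a-1}D],\qquad \seg D1=0.
\]
Our main result is a theorem of Jordan--H\"older type.

\begin{theorem}\label{main}
Let $L=K(\theta_1,\dots,\theta_s)$ be a finite extension of $K$. For each $l$, choose any chain of augmentations of valuations on $K(\theta_1,\dots,\theta_{l-1})[x]$ ending in $v_{\theta_l}$. Let $(D_1,d_1),\dots,(D_t,d_t)$ be the cuts and defects of all the limit augmentations in these chains. Then the divisor
\begin{equation}\label{new}
\Def(L/K):=\seg{D_1}{d_1}+\cdots+\seg{D_t}{d_t}
\end{equation}
depends only on the extension $(L/K,v)$. Moreover,
\[
d(L/K)=p^{\deg\Def(L/K)},\qquad \Def(L^h/K^h)=\Def(L/K),
\]
and $\Def(M/K)=\Def(M/L)+\Def(L/K)$ modulo $vM$, for every finite $M/L$.
\end{theorem}

We call $\Def(L/K)$ the \emph{defect divisor}. Taking degrees in (\ref{new}) gives (\ref{old}). The group $vL$ cannot be replaced with a smaller one, and the individual classes $[D_i]$ do depend on the generator (Section \ref{secEx}). The possible divisors are as follows.

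\begin{theorem}\label{real}
Let $E$ be a valued field of residue characteristic $p$, containing a primitive $p$-th root of unity if $\chr E=0$. Let $D_1,\dots,D_m$ be cuts without a maximum, generated by subsets of $vE$. There is a finite extension $L/K$ with $E\subseteq K$, $vL=vE$ and $\Def(L/K)=[D_1]+\cdots+[D_m]$ if and only if either $\chr E=p$, or $v(p)+D_i\ne D_i$ for all $i$.
\end{theorem}

The chains in Theorem \ref{main} exist exactly when the finitely generated extension $L/K$ has no transcendence defect. In Theorem \ref{ff} we prove the formula in this generality. For transcendental $L/K$, however, we obtain it only for classes modulo $\Gamma$.

The divisor has several applications. One chain for $v$ computes the defect of every coarsening of $v$ (Corollary \ref{coarse}). In characteristic $p$ there is a formula of Riemann--Hurwitz type (Corollary \ref{RH}). Also, Blaszczok and Kuhlmann \cite[Section 1]{BK} asked whether, over a field of characteristic $p$ with finite rank and finite $p$-degree, the elements of bounded degree have only finitely many distances modulo $vK$. We show that the answer is negative in general (Example \ref{exAS}). It is positive, with an explicit bound, if all the groups $vK/nvK$ are finite (Corollary \ref{bounded}). This includes function fields over a trivially valued perfect field.

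The closest earlier results that we know concern the distances used by Kuhlmann \cite{Ku} to classify defect extensions of degree $p$. For an immediate unibranched extension given by a single limit augmentation with cut $D$, all distances are among $D,pD,p^2D,\dots$ modulo $vK$ \cite[Lemma 16]{BK}. Bounds for the number of distances in a unibranched extension are given in \cite[Theorem 19]{BK}. The values of families of key polynomials also govern K\"ahler differentials \cite{NS} and the cotangent complex \cite{Ma}.

Our proof has two ingredients. The first is the behavior of augmentations under henselization, taken from \cite{Rig,NN}. The second is a graded algebra attached to $L\otimes_K\Omega$, where $\Omega$ is a maximal immediate extension of $L$. Unlike the graded algebra of $L$, it detects the defect. We show that its spectrum is homogeneous under a unipotent group scheme, and that each chain determines a subnormal series of this group. Base change to a maximal extension is a classical device for modules over valuation rings \cite{FS}. Exactness of normed tensor products goes back to Gruson \cite{Gr}, and we use graded reduction in the manner of \cite{Te}.

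Section \ref{secPre} collects the facts we need on cuts and augmentations. In Section \ref{secScales} we encode chains by \emph{scales}. Section \ref{secJH} contains the group-theoretic argument, which is applied to scales in Section \ref{secTensor}. The formula is proved in Section \ref{secFormula}. Section \ref{secApp} gives the applications, and Section \ref{secEx} the examples and the proof of Theorem \ref{real}.

\section{Cuts and augmentations}\label{secPre}

We fix an algebraically closed valued field $(\KK,v)$ of residue characteristic $p>0$, with value group $\Gamma$. Unless they are explicitly constructed, fields and their henselizations are taken inside $\KK$. We denote by $\oo_K$ and $\G(K)$ the valuation ring and the graded algebra of $(K,v)$.

\subsection{Cuts}

A \textbf{cut} is a nonempty initial segment of $\Gamma$. It is \textbf{principal} if it has a maximum. Cuts are totally ordered by inclusion, and form a monoid under addition of sets, with neutral element $\Gamma_{\le0}$. For $n\ge1$, the $n$-fold sum of $D$ is $nD=\{n\gamma\mid\gamma\in D\}$. A sum is principal if and only if all its summands are.

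The \textbf{invariance group} of $D$ is the convex subgroup $H(D)=\{\gamma\mid \gamma+D=D\}$. For a convex subgroup $H$, let $\pi_H\colon\Gamma\to\Gamma/H$ be the projection, and put
\[
v_H=\pi_H\circ v,\qquad H^+=H+\Gamma_{\le0},\qquad H^-=\{\gamma\mid\gamma<H\}.
\]
If $\Gamma\neq0$, the cut $D^\circ=D+\Gamma_{<0}$ is $D$ with its maximum, if any, removed.

\begin{lemma}\label{cuts}
\begin{enumerate}
\item[(a)] The cut $\pi_H(D)$ is nonprincipal with trivial invariance group if and only if $H(D)=H$ and $D$ is not a translate of $H^+$. In this case $D=\pi_H^{-1}(\pi_H(D))$.
\item[(b)] If $\Gamma\ne0$, the nonprincipal cuts form a monoid with neutral element $\Gamma_{<0}$. Its group of units $\gh$ consists of those with trivial invariance group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H\not\subseteq H(D)$, then $\gamma+h\notin D$ for some $\gamma\in D$, $h\in H$, and $\pi_H(\gamma)$ is the maximum of $\pi_H(D)$. If $H\subseteq H(D)$, then $D=\pi_H^{-1}(\pi_H(D))$ and $H(\pi_H(D))=H(D)/H$. The statement follows.

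(b) If $D+D'=\Gamma_{<0}$, then $H(D)\subseteq H(\Gamma_{<0})=0$. If $H(D)=0$, then $D+\{-\gamma\mid\gamma\notin D\}=\Gamma_{<0}$.
\end{proof}

We embed $\Gamma$ in $\gh$ by $\gamma\mapsto\Gamma_{<\gamma}$. For a $K$-subspace $V\subseteq\KK$ and $b\notin V$, the \textbf{distance} $D(b,V)$ is the cut generated by $v(b+V)$.

\subsection{Augmentations}

We use the terminology of \cite[Section 2]{NN}. A \textbf{chain} is a finite sequence of ordinary or limit augmentations $\mu_0\to\cdots\to\mu_r$, starting at a depth-zero valuation. It need not be proper. A valuation on $K[x]$ ends a chain if and only if it has nontrivial support or is valuation-transcendental \cite[Theorem 4.3]{MLV}. Degrees do not decrease along a chain, and $\mu_i(g)=\mu_r(g)$ whenever $\deg g<\deg\mu_i$.

Let $\varphi$ be a key polynomial of minimal degree for $\mu$. Then
\begin{equation}\label{exp}
\mu\Big(\sum\nolimits_a g_a\varphi^a\Big)=\min_a\{\mu(g_a)+a\mu(\varphi)\}\qquad(\deg g_a<\deg\varphi).
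\end{equation}
The largest index attaining the minimum is the $\mu$-degree of the polynomial. Neither this index nor $\mu(\varphi)$ depends on the choice of $\varphi$. The degree of every key polynomial for $\mu$ is a multiple of $\deg\mu=\deg\varphi$ \cite[Proposition 3.7]{KP}.

Let $\nu=[\cc;\phi,\gamma]$ be a limit augmentation of $\mu$ in a chain ending in $v_\theta$. As in \cite{NN}, the valuations in the continuous family $\cc=(\rho_i)$ are assumed to have the same degree and value group as $\mu$, and relative ramification index one. Thus, this value group lies in $vK(\theta)$. Let $\varphi_i$ be a key polynomial of minimal degree for $\rho_i$, and put $\gamma_i=\rho_i(\varphi_i)$. For $i<j$ we have $\rho_j=[\rho_i;\varphi_j,\gamma_j]$ and $\rho_i(\varphi_j)=\gamma_i<\gamma_j$.

The \textbf{defect} $d=d(\mu\to\nu)$ is the ultimate value of the $\rho_i$-degree of $\phi$. It is a power of $p$ \cite[Lemma 2.9]{NN2}. The \textbf{cut} of $\mu\to\nu$ is the nonprincipal cut $D$ generated by the $\gamma_i$, and its \textbf{divisor} is $\seg Dd$. The divisor of a chain is the sum of the divisors of its limit augmentations.

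\begin{theorem}[{\cite{Rig}, \cite[Theorems 1.1, 1.2 and Sections 5, 6]{NN}}]\label{hens}
Every extension $\mu$ of $v$ to $K[x]$ has a unique extension $\mu^h$ to $K^h[x]$ which agrees with $v$ on $K^h$. The graded algebras of $\mu$ and $\mu^h$ are canonically isomorphic.
\begin{enumerate}
\item[(a)] If $\mu\to\nu$ is ordinary, so is $\mu^h\to\nu^h$, and $\deg\nu^h/\deg\mu^h=\deg\nu/\deg\mu$.
\item[(b)] If $\nu=[\cc;\phi,\gamma]$, then $\nu^h=[\cc^h;Q,\gamma']$, where $Q$ divides $\phi$ and $\phi/Q$ is $\cc^h$-stable. Moreover, $d(\mu\to\nu)=d(\mu^h\to\nu^h)=\deg\nu^h/\deg\mu^h$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{divh}
A chain ending in $v_\theta$ and its extension to $K^h[x]$ have the same divisor modulo $vK(\theta)$.
\end{lemma}

\begin{proof}
Consider a limit augmentation as above. Applying (\ref{exp}) for $\rho_i$ and $\rho_j$ to the $\varphi_j$-expansion of $\phi$, we get
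\[
\rho_j(\phi)-\rho_i(\phi)=d\,(\gamma_j-\gamma_i)\quad\mbox{for all large }i<j.
\]
In the same way, $\rho^h_j(Q)-\rho^h_i(Q)=d\,(\gamma^h_j-\gamma^h_i)$, where the $\gamma_i^h$ are the values attached to $\cc^h$. The left sides ultimately agree, because $\phi/Q$ is stable. Hence, $\gamma_i^h-\gamma_i$ is ultimately constant. It lies in the common value group of $\rho_i$ and $\rho_i^h$, which is contained in $vK(\theta)$.
\end{proof}

\section{Scales}\label{secScales}

In Sections \ref{secScales}--\ref{secTensor}, apart from Lemma \ref{chainscale}, $p$ may be any fixed prime. This allows us to replace $v$ with a coarsening.

\subsection{Monomial bases}

Let $L=K(\theta_1,\dots,\theta_s)$ have degree $n$ over $K$, and put $K_l=K(\theta_1,\dots,\theta_l)$. Consider the basis
\[
b_j=\theta_1^{a_1}\cdots\theta_s^{a_s},\qquad j=\sum\nolimits_l a_l[K_{l-1}:K],\quad 0\le a_l<[K_l:K_{l-1}].
\]
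Let $V_j$ be the $K$-span of $b_0,\dots,b_{j-1}$, and put $\omega_j=D(b_j,V_j)$.

\begin{definition}
A \textbf{scale} of $L/K$ consists of generators $\theta_l$ and pairs $(n_1,D_1),\dots,(n_q,D_q)$, formed by integers $n_i\ge2$ and cuts $D_i$, with the following properties. Put $m_i=n_1\cdots n_{i-1}$.
\begin{itemize}
\item $m_{q+1}=n$, and every degree $[K_l:K]$ is one of the $m_i$.
\item If $j=\sum_i j_im_i$ with $0\le j_i<n_i$, then $\omega_j=\sum_i j_iD_i$.
\item If $D_i$ is nonprincipal, then $n_i$ is a power of $p$.
\end{itemize}
The \textbf{divisor} of the scale is the sum of the $\seg{D_i}{n_i}$ with $D_i$ nonprincipal, taken modulo $vL$.
\end{definition}

Note that $D_i=\omega_{m_i}$ is generated by a subset of $vL$. Applying $\pi_H$ to the cuts of a scale for $v$ gives a scale for $v_H$.

We call $i$ \textbf{terminal} if $m_{i+1}$ is one of the degrees $[K_l:K]$. Let $C$ be a commutative $K$-algebra and take $X_i\in b_{m_i}+V_{m_i}\otimes_KC$ for all $i$. Each $X_i$ is a monic polynomial in some $\theta_l$ with coefficients in $K_{l-1}\otimes_K C$. Comparing degrees, we obtain
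\begin{equation}\label{mono}
\prod\nolimits_iX_i^{j_i}\in b_j+V_j\otimes C\qquad\mbox{for }j=\sum\nolimits_i j_im_i,\ \ 0\le j_i<n_i,
\end{equation}
\begin{equation}\label{rel}
X_i^{n_i}\in\begin{cases}V_{m_{i+1}}\otimes C,&\mbox{if $i$ is terminal},\\ X_{i+1}+V_{m_{i+1}}\otimes C,&\mbox{otherwise}.\end{cases}
\end{equation}
In particular, $n_iD_i\subseteq D_{i+1}$ if $i$ is not terminal. The scale is \textbf{reduced} if all these inclusions are strict. If $n_iD_i=D_{i+1}$ for a nonterminal $i$, we may replace the two pairs with $(n_in_{i+1},D_i)$. Hence, every scale can be made reduced without changing its divisor.

\begin{lemma}\label{ef}
For each $j$ with $\omega_j$ principal, take $z_j\in b_j+V_j$ of maximal value. Then the elements $\inn z_j$ form a basis of $\G(L)$ over $\G(K)$. Thus, for every scale, $ef$ is the product of the $n_i$ with $D_i$ principal.
\end{lemma}

\begin{proof}
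If $\omega_j$ is nonprincipal, every nonzero element of $V_{j+1}$ has the same initial form as some element of $V_j$. If $\omega_j$ is principal, then $v(cz_j+y)=\min\{v(cz_j),v(y)\}$ for all $c\in K$, $y\in V_j$. The first claim follows by induction on $j$. The second holds because $\G(L)$ has rank $ef$ over $\G(K)$.
\end{proof}

\subsection{The scale of a chain}

\begin{lemma}\label{chainscale}
Suppose that $K$ is henselian, and let $\mu_0\to\cdots\to\mu_r=v_\theta$ be a chain. For $j<\deg\mu_r$, let $\omega_j$ be the cut generated by the values of $v_\theta$ on monic polynomials of degree $j$. Suppose that $m=\deg\mu_i<m'=\deg\mu_{i+1}$. Then $m\mid m'$ and
\[
\omega_{am+b}=a\,\omega_m+\omega_b\qquad(0\le b<m,\ \ 0\le a<m'/m).
\]
If $\mu_i\to\mu_{i+1}$ is ordinary, then $\omega_m$ is principal. Otherwise, its cut is $\omega_m$ and its defect is $m'/m$.

Consequently, for algebraic $\theta$, the pairs $(m'/m,\omega_m)$ form a scale of $K(\theta)/K$ with the same divisor as the chain.
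\end{lemma}

\begin{proof}
Divisibility and the value of the defect were recalled in Section \ref{secPre}. The inclusion $\supseteq$ follows by multiplying polynomials. Let $g$ be monic of degree $am+b<m'$. Then $v_\theta(g)=\mu_{i+1}(g)=\rho(g)$, where $\rho=\mu_i$ in the ordinary case, and $\rho$ is any large member of the continuous family in the limit case. Let $\varphi$ be a key polynomial of minimal degree for $\rho$. The leading coefficient $g_a$ of the $\varphi$-expansion of $g$ is monic of degree $b$. By (\ref{exp}),
\[
v_\theta(g)\le\rho(g_a)+a\rho(\varphi)\le v_\theta(g_a)+a\,v_\theta(\varphi).
\]
This proves $\subseteq$. For $a=1$, $b=0$, it shows that $\omega_m$ is generated by the values $\rho(\varphi)$, which gives the description of $\omega_m$. Finally, limit augmentations with $m=m'$ have defect one and do not contribute to the divisor.
\end{proof}

\begin{lemma}\label{concat}
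The concatenation of scales of the simple extensions $K_{l-1}(\theta_l)/K_{l-1}$ is a scale of $L/K$.
\end{lemma}

\begin{proof}
Let $J=j+a[K_{s-1}:K]$ with $j<[K_{s-1}:K]$. The elements of $b_J+V_J$ are exactly the products $z\,g(\theta_s)$, with $z\in b_j+V_j$ and $g\in K_{s-1}[x]$ monic of degree $a$. Hence, $\omega_J$ is the sum of the two corresponding cuts. Now use induction on $s$.
\end{proof}

\subsection{Unibranched extensions}

\begin{lemma}\label{gruson}
Let $E/K$ be an extension of valued fields, $V\subseteq E$ a $K$-subspace and $C$ a $K$-vector space. If $z=\sum_l a_l\otimes c_l\in E\otimes_KC$ lies in $V\otimes_KC$, then $z=\sum_l a'_l\otimes c_l$ with $a'_l\in V$ and $v(a'_l)\ge v(a_l)$.
\end{lemma}

\begin{proof}
We use induction on the number of terms, and may assume all $a_l\ne0$. If the $c_l$ are linearly independent, then all $a_l$ lie in $V$. Otherwise, take a relation $\sum\lambda_lc_l=0$ and an index $l_0$ minimizing $v(\lambda_l)-v(a_l)$. Normalize $\lambda_{l_0}=1$. Then $z=\sum_{l\ne l_0}(a_l-\lambda_la_{l_0})\otimes c_l$ and $v(a_l-\lambda_la_{l_0})\ge v(a_l)$.
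\end{proof}

A finite extension $L/K$ is \textbf{unibranched} if $v$ is the only extension of $v_{|K}$ to $L$; equivalently, $L^h=L\otimes_KK^h$.

\begin{lemma}\label{uni}
If $L/K$ is unibranched, then generators of $L/K$ define the same cuts $\omega_j$, and hence the same scales, for $L/K$ and for $L^h/K^h$.
\end{lemma}

\begin{proof}
Since $\oo_L$ is integral over $\oo_K$, we have $\oo_{L^h}=\oo_L\otimes_{\oo_K}\oo_{K^h}$ \cite[Tag 0DYE]{St}. Also $vL^h=vL$. So any $z\in b_j+V_j\otimes K^h$ can be written as $\sum a_lc_l$, with $a_l\in L$, $c_l\in\oo_{K^h}$ and $v(a_l)\ge v(z)$. By Lemma \ref{gruson}, we may assume $a_l\in\lambda_lb_j+V_j$ with $\lambda_l\in K$. Since $\sum\lambda_lc_l=1$, some $\lambda_l$ has $v(\lambda_l)\le0$. Then $v(z)\le v(a_l/\lambda_l)\in\omega_j$.
\end{proof}

\section{A Jordan--H\"older theorem for graded algebras}\label{secJH}

\begin{lemma}\label{artin}
Let $\mm$ be a maximal ideal of an Artinian ring $R$, and let $M\subseteq M'$ be $R$-modules with $M$ free. Then $M/\mm M\to M'/\mm M'$ is injective.
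\end{lemma}

\begin{proof}
The ideal $\mm$ is the annihilator of some $c\in R$. If $z\in M\cap\mm M'$, then $cz=0$, so that the coordinates of $z$ lie in $\mm$.
\end{proof}

Let $k$ be a field and $\Xi$ an abelian group. For $g\in\Xi$ and a prime power $n$, let $\seg gn\in\Z[\Xi]$ be the sum of the $[cg]$, where $c$ runs over the divisors of $n$ other than $n$. Let $B$ be a finite-dimensional commutative $\Xi$-graded $k$-algebra, with a graded homomorphism $\epsilon\colon B\to k$.

\begin{definition}
A \textbf{tower} in $B$ is a sequence of homogeneous generators $Y_1,\dots,Y_q$ of $B$, of grades $g_i$, such that $B_i=k[Y_1,\dots,Y_i]$ is free over $B_{i-1}$ with basis $1,Y_i,\dots,Y_i^{n_i-1}$, for some $n_i\ge2$. For a commutative $k$-algebra $S$, an $S$-algebra automorphism $u$ of $B\otimes_kS$ is \textbf{unitriangular} if $u(Y_i)-Y_i\in B_{i-1}\otimes S$ for all $i$.
\end{definition}

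\begin{proposition}\label{JH}
Consider two towers in $B$, with data $(g_i,n_i)$ and $(g'_j,n'_j)$. Suppose that some automorphism $u_0$ of $B\otimes S$ is unitriangular for both, and that $(\epsilon\otimes1)\circ u_0\colon B\to S$ is injective. Then all $n_i$, $n'_j$ are powers of $\chr k$, and
\[
\sum\nolimits_i\seg{g_i}{n_i}=\sum\nolimits_j\seg{g'_j}{n'_j}.
\]
\end{proposition}

\begin{proof}
We use the isomorphism theorems for algebraic group schemes \cite[Chapters 5, 6]{Mi}. We may assume that $\Xi$ is finitely generated and, after subtracting constants, that $\epsilon$ vanishes on both towers.

The automorphisms which are unitriangular for both towers form a closed subgroup scheme $U$ of the automorphism group scheme of $B$. The grading is an action on $B$ of the diagonalizable group $\TT$ with character group $\Xi$. This action normalizes $U$, and we let $\lambda\in\TT$ act on $U$ by $u\mapsto\lambda^{-1}u\lambda$. Define an algebra homomorphism
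\[
o\colon B\longrightarrow k[U],\qquad o(b)(u)=\epsilon(u(b)).
\]
It preserves grades, because $\epsilon$ is $\TT$-invariant. It is injective, because its composition with evaluation at $u_0$ is injective.

Let $y_i=o(Y_i)$, and let $U_i\subseteq U$ be defined by $y_1=\cdots=y_i=0$. Thus, $U_i$ is the stabilizer of $\epsilon_{|B_i}$, and it is a $\TT$-stable subgroup. For points $u,u'$ of $U_{i-1}$, write $u'(Y_i)=Y_i+h$, with $h$ in the scalar extension of $B_{i-1}$. Then
\[
y_i(uu')=\epsilon(u(Y_i))+\epsilon(u(h))=y_i(u)+\epsilon(h)=y_i(u)+y_i(u').
\]
So $y_i\colon U_{i-1}\to\Ga(g_i)$ is an equivariant homomorphism with kernel $U_i$. Here $\Ga(g)$ is the additive group whose coordinate has grade $g$.

Let $\mm=B_{i-1}\cap\ker\epsilon$, so that $k[U_{i-1}]=k[U]/\mm\,k[U]$. By Lemma \ref{artin}, $B_i/\mm B_i$ embeds in $k[U_{i-1}]$. Its image is the subalgebra generated by $y_i$. Hence, $A_i=U_{i-1}/U_i$ is a $\TT$-stable subgroup of $\Ga(g_i)$ of order $n_i$.

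For a finite group scheme $A$ with a $\TT$-action, let $\ch A\in\Z[\Xi]$ be the character of the graded $k$-vector space $\operatorname{Hom}(A,\Ga)\subseteq k[A]$. Suppose that $A\subseteq\Ga(g)$ is stable of order $n$. Then $A$ is the kernel of a monic additive polynomial $P_A(y)$ of degree $n$, which is homogeneous of grade $ng$. In particular, $n$ is a power of the characteristic exponent of $k$. A polynomial of degree less than $n$ is additive on $A$ only if it is additive on $\Ga$. Therefore, $\ch A=\seg gn$. If $A'\subseteq A$ is a stable subgroup of order $n'$, then $P_{A'}$ embeds $A/A'$ equivariantly in $\Ga(n'g)$. It follows that
\begin{equation}\label{add}
\ch A=\seg g{n'}+\seg{n'g}{n/n'}=\ch A'+\ch(A/A').
\end{equation}

The second tower gives a subnormal series $(U'_j)$ in the same way. Both series start at $U$ and end at the stabilizer of $\epsilon$. The images of the groups $U_{i-1}\cap U'_j$ filter $A_i$, and the successive quotients are equivariantly isomorphic to
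\[
A_{ij}=(U_{i-1}\cap U'_{j-1})\big/(U_i\cap U'_{j-1})(U_{i-1}\cap U'_j).
\]
By (\ref{add}), $\sum_i\seg{g_i}{n_i}=\sum_{i,j}\ch A_{ij}$. The right side is symmetric in the two towers.
\end{proof}

\section{Graded algebras of tensor products}\label{secTensor}

Let $L/K$ be a finite extension, and assume $\Gamma\ne0$. Fix a maximal immediate extension $\Omega$ of $L$. Tensor products of fields are taken over $K$.

\subsection{Norms and orthogonal bases}

Let $W$ be a tensor product of $r$ fields, each equal to $L$ or $\Omega$. For $z\in W$, let $N(z)$ be the set of all $\gamma\in\Gamma$ such that $z$ is a sum of tensors $a_1\otimes\cdots\otimes a_r$ with $v(a_1\cdots a_r)>\gamma$. This is a nonprincipal cut, and
\[
N(z+z')\ge\min\{N(z),N(z')\},\qquad N(zz')\ge N(z)+N(z').
\]
For nonzero $a$ in one of the factors, $N(az)=v(a)+N(z)$. Since addition of an element of $\gh$ preserves strict inequalities between nonprincipal cuts, we obtain a graded algebra
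\[
\G(W)=\bigoplus\nolimits_{D\in\gh}\{z\mid N(z)\ge D\}\big/\{z\mid N(z)>D\}.
\]
For $r=1$ it is the usual graded algebra $F:=\G(L)=\G(\Omega)$.

Fix generators of $L/K$, with $b_j,V_j,\omega_j$ as in Section \ref{secScales}. Let $C$ be either $\Omega$ or $\Omega\otimes\Omega$.

\begin{lemma}\label{orth}
Suppose that $Z_l\in b_l+V_l\otimes C$ satisfies $N(Z_l)\ge\omega_l^\circ$, for $0\le l\le j$. Then, for all $c_l\in C$,
\[
N\Big(\sum\nolimits_{l\le j}c_lZ_l\Big)=\min_{l\le j}\{N(c_l)+\omega_l^\circ\}.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $z=\sum c_lZ_l$ with $c_j\neq0$, and take $\gamma\in N(z)$. By Lemma \ref{gruson}, we can write $z=\sum_t a_t\otimes w_t$, where $a_t\in\lambda_tb_j+V_j$, $\lambda_t\in K$, and $w_t$ is a pure tensor whose factors have total value $\alpha_t>\gamma-v(a_t)$. Then $c_j=\sum\lambda_tw_t$. Choose $t$ minimizing $\alpha=v(\lambda_t)+\alpha_t$. We have $N(c_j)\ge\Gamma_{<\alpha}$ and $\gamma<v(a_t/\lambda_t)+\alpha$. Hence, $\gamma\in N(c_j)+\omega_j^\circ$.

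This shows that $N(z)\le N(c_j)+\omega_j^\circ\le N(c_jZ_j)$. Therefore $N(z-c_jZ_j)\ge N(z)$, and we conclude by induction on $j$.
\end{proof}

\begin{lemma}\label{exist}
For every $j<n$ there is $Z_j\in b_j+V_j\otimes\Omega$ with $N(Z_j)\ge\omega_j^\circ$.
\end{lemma}

\begin{proof}
Suppose that $Z_0,\dots,Z_{j-1}$ have been found. For $\gamma\in\omega_j^\circ$, choose $y_\gamma\in V_j$ with $v(b_j-y_\gamma)>\gamma$, and write $y_\gamma=\sum_{l<j}c_{\gamma l}Z_l$ with $c_{\gamma l}\in\Omega$. The sets $M_{\gamma l}=\{c\in\Omega\mid\gamma\in N(cZ_l)\}$ are $\oo_\Omega$-modules, which decrease as $\gamma$ grows. By Lemma \ref{orth}, $c_{\gamma l}-c_{\gamma'l}\in M_{\gamma l}$ for $\gamma\le\gamma'$. So, for each $l$, the cosets $c_{\gamma l}+M_{\gamma l}$ are nested. They have a common element $c_l$, because $\Omega$ is maximal \cite{Ka}. Take $Z_j=b_j-\sum c_lZ_l$. Since $Z_j=(b_j-y_\gamma)+\sum(c_{\gamma l}-c_l)Z_l$, we have $\gamma\in N(Z_j)$ for all $\gamma\in\omega_j^\circ$.
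\end{proof}

\subsection{The tower of a scale}

Let $k$ be the field of fractions of $F$, and let $R_r$ be the $r$-fold tensor power of $F$ over $\G(K)$. It maps to $\G(W)$ through the $r$ factors of $W$, and to $k$ by multiplication. We define
\[
\Gb(W)=\G(W)\otimes_{R_r}k.
\]
This is a $k$-algebra graded by $\Xi=\gh/vL$, and $\Gb(\Omega)=k$. The maps between tensor products which insert a factor $1$, multiply two factors, or include $L$ in $\Omega$, do not decrease $N$. They induce graded homomorphisms on $\Gb$.

Fix a reduced scale. Let $I_0$ be the set of indices with $D_i$ principal, and $I_1$ the set of indices with $D_i\in\gh$. Choose elements
\begin{equation}\label{X}
X_i\in b_{m_i}+V_{m_i}\otimes C,\qquad N(X_i)\ge D_i^\circ,
\end{equation}
with $X_i\in L$ and $v(X_i)=\max D_i$ for $i\in I_0$. They exist by Lemma \ref{exist}. For $i\in I_1$, let $Y_i$ denote the class of $X_i$ in grade $D_i$, both in $\G(L\otimes C)$ and in $\Gb(L\otimes C)$. A \textbf{standard monomial} is a product $\prod_{i\in I_1}Y_i^{j_i}$ with $0\le j_i<n_i$.

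\begin{lemma}\label{free}
\begin{enumerate}
\item[(a)] The standard monomials are a basis of $\G(L\otimes C)$ over $F\otimes_{\G(K)}\G(C)$. Hence, they are a basis of $\Gb(L\otimes C)$ over $\Gb(C)$.
\item[(b)] If $z\in V_{m_i}\otimes C$ and $N(z)\ge D\in\gh$, then the image in $\Gb(L\otimes C)$ of the class of $z$ in grade $D$ is a $\Gb(C)$-linear combination of standard monomials in the $Y_l$ with $l<i$.
\item[(c)] If $C=\Omega$, then $(Y_i)_{i\in I_1}$ is a tower in $\Gb(L\otimes\Omega)$, with data $([D_i],n_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{mono}), Lemma \ref{orth} applies to the elements $Z_j=\prod X_i^{j_i}$. A sum of nonprincipal cuts lies in $\gh$ if and only if all the summands do. Hence, $\G(L\otimes C)$ is free over $\G(C)$ on the classes of those $Z_j$ which involve only indices in $I_0\cup I_1$. By Lemma \ref{ef}, those involving only $I_0$ give a basis of $F$ over $\G(K)$. This proves (a). The classes of the $X_i$ with $i\in I_0$ become constants in $\Gb(L\otimes C)$. So (b) follows by expanding $z$ in the $Z_j$ with $j<m_i$.

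For (c), it suffices to show that $Y_i^{n_i}$ is a linear combination of standard monomials in the $Y_l$ with $l\le i$. We apply (b) to (\ref{rel}), in grade $n_iD_i$. If $i$ is not terminal, there is an additional term, the class of $X_{i+1}$ in this grade. It vanishes unless $D_{i+1}^\circ=n_iD_i$. In that case $i+1\in I_0$, because the scale is reduced, and the term is a constant.
\end{proof}

\subsection{Invariance of the divisor}

\begin{proposition}\label{level}
The divisor $\sum_{D_i\in\gh}\seg{D_i}{n_i}\in\Z[\gh/vL]$ is the same for all scales of $L/K$.
\end{proposition}

\begin{proof}
We may assume that the scales are reduced. Put
\[
B=\Gb(L\otimes\Omega),\qquad S=\Gb(\Omega\otimes\Omega),\qquad \Theta=\Gb(L\otimes\Omega\otimes\Omega).
\]
Multiplication induces $\epsilon\colon B\to k$, and $L\subseteq\Omega$ induces $\iota\colon B\to S$.

We claim that $\iota$ is injective. By Lemma \ref{gruson}, the inclusion $L\otimes\Omega\subseteq\Omega\otimes\Omega$ preserves $N$. So $\G(L\otimes\Omega)\to\G(\Omega\otimes\Omega)$ is injective. It stays injective after applying $\otimes_Fk$, where $F$ acts through the second factor. We obtain an embedding of modules over the Artinian ring $R_2\otimes_Fk=F\otimes_{\G(K)}k$, and its source is free by Lemma \ref{free}(a). The claim now follows from Lemma \ref{artin}, applied to the kernel of the multiplication $F\otimes_{\G(K)}k\to k$.

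Consider the maps $\sigma,\tau\colon L\otimes\Omega\to L\otimes\Omega\otimes\Omega$ given by
\[
\sigma(a\otimes c)=a\otimes c\otimes1,\qquad\tau(a\otimes c)=a\otimes1\otimes c.
\]
They induce $S$-algebra homomorphisms $\sigma_S,\tau_S\colon B\otimes_kS\to\Theta$, where $S$ acts on $\Theta$ through the last two factors. Take any reduced scale, and $X_i\in L\otimes\Omega$ as in (\ref{X}). Both families $\sigma(X_i)$ and $\tau(X_i)$ satisfy (\ref{X}) for $C=\Omega\otimes\Omega$. By Lemma \ref{free}(a), $\sigma_S$ and $\tau_S$ are isomorphisms. The automorphism
\[
u_0=\sigma_S^{-1}\circ\tau_S
\]
of $B\otimes S$ does not depend on the scale. Since $\tau(X_i)-\sigma(X_i)$ lies in $V_{m_i}\otimes C$ and has norm at least $D_i^\circ$, Lemma \ref{free}(b) shows that $u_0$ is unitriangular for the tower of every reduced scale.

Finally, $a\otimes c\otimes c'\mapsto ac\otimes c'$ induces an $S$-linear map $\beta\colon\Theta\to S$. It satisfies $\beta\circ\sigma_S=\epsilon\otimes1$ and $(\beta\circ\tau_S)_{|B}=\iota$. Therefore, the restriction of $(\epsilon\otimes1)\circ u_0$ to $B$ is the injective map $\iota$. The result follows from Proposition \ref{JH}.
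\end{proof}

\begin{theorem}\label{scales}
All scales of $L/K$ have the same divisor.
\end{theorem}

\begin{proof}
Let $\Delta$ be the difference of the divisors of two scales. For each proper convex subgroup $H$, apply Proposition \ref{level} to $v_H$. By Lemma \ref{cuts}(a), $\Delta$ involves no cut with invariance group $H$, except possibly translates of $H^+$. The only cut with invariance group $\Gamma$ is $\Gamma^+$. A translate of $H^+$ which is generated by a subset of $vL$ is a translate by an element of $vL$. Hence, $\Delta=\sum_{H\ne0}z_H[H^+]$.

For any convex subgroup $H'$, Lemma \ref{ef} applied to $v_{H'}$ shows that the product of the $n_i$ with $\pi_{H'}(D_i)$ nonprincipal is the same for both scales. The cut $\pi_{H'}(H^+)$ is nonprincipal if and only if $H\supsetneq H'$. Thus, $\sum_{H\supsetneq H'}z_H=0$ for all $H'$. If $\Delta\neq0$, we get a contradiction by taking for $H'$ the second largest group with a nonzero coefficient, or $H'=0$ if there is only one.
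\end{proof}

\section{The refined defect formula}\label{secFormula}

\subsection{Finite extensions}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the $l$-th chain to $K_{l-1}^h[x]$. By Lemma \ref{divh}, its divisor modulo $vL$ does not change. Since $K_l^h=K_{l-1}^h(\theta_l)$, Lemmas \ref{chainscale} and \ref{concat} show that (\ref{new}) is the divisor of a scale of $L^h/K^h$. By Theorem \ref{scales}, it depends only on $L^h/K^h$. By Lemma \ref{ef}, $[L^h:K^h]=ef\,d_1\cdots d_t$, which gives the degree. Additivity follows by appending generators of $M/L$ to generators of $L/K$.
\end{proof}

Together with Lemma \ref{uni}, this gives the following description.

\begin{corollary}\label{anyscale}
If $L/K$ is unibranched, then every system of generators admits a scale, and $\Def(L/K)$ is the divisor of any scale. In particular, if $L=K(\theta)$ has degree $p$ and $D=D(\theta,K)$ is nonprincipal, then $\Def(L/K)=[D]$.
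\end{corollary}

\subsection{Function fields}

In this subsection, classes of cuts are taken modulo $\Gamma$. A finite set $T$ is \textbf{standard} over $K$ if it consists of elements whose values are rationally independent over $vK$, together with units whose residues are algebraically independent over the residue field of $K$. A finitely generated extension $L/K$ is \textbf{without transcendence defect} if it has a standard transcendence basis. By Abhyankar's inequality, this holds if and only if each $v_{\theta_l}$ has nontrivial support or is valuation-transcendental, for any generators $\theta_1,\dots,\theta_s$.

We use two results of Kuhlmann and Naseem \cite[Theorem 1.1, Lemma 2.21]{KN}.
\begin{enumerate}
\item[(i)] There is a finite extension $K'/K$ such that $d(LK'/K'(T))=1$ for all standard transcendence bases $T$ of $L/K$. The defect $d(L/K)$ equals $d(L/K(T))$ for any such $T$.
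\item[(ii)] If $K$ is henselian, $K'/K$ is finite and $T$ is standard, then $K'(T)/K(T)$ is unibranched.
\end{enumerate}
For numerical results related to the case $L=K(x)$ of the next theorem, see \cite{DG}.

\begin{theorem}\label{ff}
Let $L=K(\theta_1,\dots,\theta_s)$ be an extension without transcendence defect, and choose chains as in Theorem \ref{main}. Modulo $\Gamma$, the sum of their divisors is $\Def(L/K(T))$, for every standard transcendence basis $T$. In particular, it depends only on $L/K$, and $d(L/K)=d_1\cdots d_t$.
\end{theorem}

\begin{proof}
We start with an observation. Let $V'\ni1$ be a $K$-subspace of $\KK$ such that $v(\sum z_aT^a)=\min v(z_aT^a)$ for all polynomials in $T$ with coefficients in $V'$. Then
\begin{equation}\label{gauss}
D(b,V\cdot K(T))=D(b,V)\qquad\mbox{for }V\subseteq V',\ b\in V'\setminus V.
\end{equation}
Indeed, an element of $b+V\cdot K(T)$ has the form $\sum z_aT^a/\sum c_aT^a$, with $c_a\in K$ and $z_a\in c_ab+V$. Its value is at most $v(z_a/c_a)$, where $a$ minimizes $v(c_aT^a)$.

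Next, we claim that
\begin{equation}\label{const}
\Def(K'(T)/K(T))=\Def(K'/K)
\end{equation}
for finite $K'/K$ and standard $T$. We may assume $K$ henselian. By (\ref{gauss}) with $V'=K'$, a scale of $K'/K$ is a scale of $K'(T)/K(T)$. So (ii) and Corollary \ref{anyscale} prove the claim.

For $K'$ as in (i), additivity and (\ref{const}) give
\[
\Def(L/K(T))=\Def(K'/K)-\Def(LK'/L).
\]
Thus, the left side is independent of $T$, and we denote it by $\Def(L/K)$. It is additive in towers: if $T'$ is a standard basis of $M/L$, then $T\cup T'$ is one of $M/K$, and we apply (\ref{const}) to $L(T')/K(T,T')$.

It remains to treat $L=K(\theta)$ with $v_\theta$ valuation-transcendental. By Lemma \ref{divh}, we may assume $K$ henselian. Let $\varphi$ be a key polynomial of minimal degree $n$ for $v_\theta$, and put $y=\varphi(\theta)$. By (\ref{exp}), formula (\ref{gauss}) applies to $T=\{y\}$ and the span $V'$ of $1,\dots,\theta^{n-1}$. By Lemma \ref{chainscale}, the divisor of the chain is then the divisor of a scale of $L/K(y)$. Also, either $y$ is standard, or $y^m/c$ is standard, where $m$ is the order of $v(y)$ modulo $vK$ and $c\in K$ has value $mv(y)$. In the second case $K(y)/K(y^m/c)$ is totally ramified. In both cases, $\Def(L/K)=\Def(L/K(y))$. By Corollary \ref{anyscale}, we need only show that $L/K(y)$ is unibranched.

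This amounts to showing that all roots $\eta\in\KK$ of $\varphi(x)-y$ define the same valuation $v_\eta$ on $K[x]$. Choose a root $a$ of $\varphi$ with $\delta=v(\eta-a)$ maximal. Then $v(\eta-a')=\min\{\delta,v(a-a')\}$ for each root $a'$ of $\varphi$. Hence,
\[
v(y)=\sum\nolimits_{a'}\min\{\delta,v(a-a')\},
\]
with roots counted with multiplicity, and $\inn y$ is a polynomial in $\inn(\eta-a)$ over $\G(\overline K)$. The displayed equation determines $\delta$ independently of $a$, because $K$ is henselian and $\varphi$ is irreducible. Since $\inn y$ is transcendental over $\G(K)$, the element $\inn(\eta-a)$ is transcendental over $\G(\overline K)$. Therefore, $v_\eta$ is the restriction of the depth-zero valuation $[v;x-a,\delta]$ on $\overline K[x]$. This restriction does not depend on $a$, again because $K$ is henselian.
\end{proof}

\section{Applications}\label{secApp}

From now on, $L/K$ is finite, $\Gamma$ is the divisible hull of $vL$, and $(D_i,d_i)$ are as in Theorem \ref{main}.

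\subsection{Coarsenings and Frobenius}

We agree that the defect divisor is zero in residue characteristic zero.

\begin{corollary}\label{coarse}
The defect divisor of $(L/K,v_H)$ is obtained from that of $(L/K,v)$ by applying $\pi_H$ and discarding the principal classes. In particular, $d(L/K,v_H)$ is the product of those $d_i$ for which $\pi_H(D_i)$ has no maximum.
\end{corollary}

\begin{proof}
If $L/K$ is unibranched for $v$, it is unibranched for $v_H$. Then we apply $\pi_H$ to a scale and use Corollary \ref{anyscale} and Lemma \ref{ef}.

In general, take a finite extension $K'\subseteq K^h$ of $K$ with $[LK':K']=[L^h:K^h]$. Then $LK'/K'$ is unibranched and has the same henselization as $L/K$. The inertia group of $v_H$ lies in the decomposition group of $v$. So $K'$ and $LK'$ lie in the inertia fields of $(K,v_H)$ and $(L,v_H)$, respectively, and $K'/K$, $LK'/L$ have no defect for $v_H$. By additivity, $L/K$ and $LK'/K'$ have the same divisor for $v_H$ too.
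\end{proof}

Let $p_*$ be the operator $[D]\mapsto[pD]$ on divisors. Then
\begin{equation}\label{tele}
\Def(L/K)-p_*\Def(L/K)=\sum\nolimits_i\big([D_i]-[d_iD_i]\big).
\end{equation}

\begin{corollary}\label{RH}
If $\chr K=p$ and $[K:K^p]<\infty$, then modulo $vL$ we have
\[
\sum\nolimits_i\big([D_i]-[d_iD_i]\big)=\Def(L/L^p)-\Def(K/K^p).
\]
\end{corollary}

\begin{proof}
Frobenius is an isomorphism from $L/K$ to $L^p/K^p$ which multiplies values by $p$. So $\Def(L^p/K^p)=p_*\Def(L/K)$. Compute $\Def(L/K^p)$ through $K$ and through $L^p$, and use (\ref{tele}).
\end{proof}

\subsection{Distances}

The bound $m\cdot e$ in the next result was known for normal extensions and for towers of extensions of degree $p$. For arbitrary extensions, \cite[Theorem 19]{BK} gives $m\cdot[L:K]!/p^m$.

\begin{corollary}
Let $L/K$ be unibranched with defect $p^m$. Every nonprincipal distance $D(a,K)$, $a\in L\setminus K$, occurs in $\Def(L/K)$. So there are at most $m$ such distances modulo $vL$, and at most $m\cdot e$ modulo $vK$.
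\end{corollary}

\begin{proof}
Take $a$ as the first generator in Corollary \ref{anyscale}. The first cut of the scale is $\omega_1=D(a,K)$.
\end{proof}

For distances modulo $\Gamma$, a bound in the following situation is given in \cite[Theorem 24]{BK}. The question modulo $vK$ was left open there.

\begin{corollary}\label{bounded}
Suppose that $\chr K=p$, that $v$ has finite rank $r$, and that $K/K^p$ is finite with defect $p^m$. Consider the elements $a\notin K$ for which $K(a)/K$ is unibranched of degree at most $p^i$. Modulo $vK$, the number of their nonprincipal distances $D(a,K)$ is at most
\[
r+\sum_{j=1}^i\Big(m\,\big(vK:p^jvK\big)+r\,\big(vK:(p^j-1)vK\big)\Big).
\]
In particular, it is finite if $vK$ has finite rational rank.
\end{corollary}

\begin{proof}
By Lemma \ref{uni}, we may assume $K$ henselian. Let $D=D(a,K)$ be nonprincipal. By Lemma \ref{chainscale}, the first augmentation of degree larger than one in a chain for $v_a$ is a limit augmentation $[\cc;\phi,\gamma]$ with cut $D$ and defect $\deg\phi=p^j$, where $1\le j\le i$. Let $b$ be a root of $\phi$ and $L=K(b)$. Then $v_b=[\cc;\phi,\infty]$, so that $L/K$ has the scale $(p^j,D)$. By Lemma \ref{ef}, $vL=vK$. By Corollary \ref{RH}, modulo $vK$ we have
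\begin{equation}\label{dich}
[p^jD]\mbox{ occurs in }\Def(K/K^p),\qquad\mbox{or}\qquad[p^jD]=[D].
\end{equation}

In the first case there are at most $m$ choices for $[p^jD]$. Each of them leaves at most $(vK:p^jvK)$ choices for $[D]$.

In the second case, $p^jD=\alpha+D$ with $\alpha\in vK$. The cut $D_0=D-\alpha/(p^j-1)$ satisfies $p^jD_0=D_0$. Hence, $D_0=H^+$ with $H\ne0$, or $D_0=H^-$ with $H\ne\Gamma$, for a convex subgroup $H$. The first alternative gives $[D]=[H^+]$, which accounts for $r$ classes in total. The second gives at most $r\,(vK:(p^j-1)vK)$ classes for each $j$.
\end{proof}

\section{Examples}\label{secEx}

We first construct extensions with a prescribed divisor.

\begin{proof}[Proof of Theorem \ref{real}]
If $\chr E=0$, let $\zeta\in E$ be a primitive $p$-th root of unity, so that $v(p)=(p-1)v(\zeta-1)$.

Assume that the stated condition holds. Put $\Lambda_i=D_i\cap vE$. Let
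\[
L=E(y_{i,\gamma}\mid1\le i\le m,\ \gamma\in\Lambda_i)
\]
be a purely transcendental extension, with the monomial valuation given by $v(y_{i,\gamma})=\gamma$. Choose $\gamma_i\in\Lambda_i$. If $\chr E=0$, choose it with $\gamma_i+v(\zeta-1)\notin D_i$. Put $\theta_i=y_{i,\gamma_i}$, and let $E'$ be generated over $E$ by all the differences $y_{i,\gamma}-\theta_i$. The $\theta_i$ are algebraically independent over $E'$ and generate $L$. Take $K=E'(\theta_1^p,\dots,\theta_m^p)$ and $K_i=K(\theta_1,\dots,\theta_i)$.

If $\chr E=p$, let $\partial_i$ be the $E'$-derivation $\partial/\partial\theta_i$. If $\chr E=0$, let $\sigma_i$ be the $E'$-automorphism which multiplies $\theta_i$ by $\zeta$ and fixes the other $\theta_j$. In this case put $c_i=(\zeta-1)\theta_i$ and $\partial_i=(\sigma_i-1)/c_i$. In both cases $\partial_i$ is $E$-linear, vanishes on $K_{i-1}$, and satisfies $\partial_iy_{j,\gamma}=\delta_{ij}$. We claim that for each $g\in L^*$ there is $\gamma\in\Lambda_i$ with
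\begin{equation}\label{der}
v(\partial_ig)\ge v(g)-\gamma.
\end{equation}
In characteristic zero, this means $v(\sigma_ig/g-1)\ge v(c_i)-\gamma>0$. So, in both cases, the elements with this property form a multiplicative group, which contains $E^*$ and all the variables. Hence, the claim holds for monomials, then for polynomials by the definition of $v$, and then for their quotients.

The extension $L/K$ is unibranched. Indeed, either it is purely inseparable, or it is Galois and the $\sigma_i$ preserve $v$. For $z\in K_{i-1}$, (\ref{der}) applied to $g=\theta_i-z$ gives $v(\theta_i-z)\in D_i$. The choice $z=\theta_i-y_{i,\gamma}$ gives the value $\gamma$. Thus $D(\theta_i,K_{i-1})=D_i$, and $\Def(L/K)=\sum[D_i]$ by Corollary \ref{anyscale} and additivity.

Conversely, let $\chr K=0$ and $\zeta\in K$, and suppose that $[D]$ occurs in $\Def(L/K)$. We may assume $K$ henselian. Let $M/K$ be the Galois closure of $L/K$. Let $K'$ be the fixed field of a Sylow $p$-subgroup of $\operatorname{Gal}(M/K)$ which contains one of $\operatorname{Gal}(M/L)$. Then $K'/K$ and $LK'/L$ have degree prime to $p$, hence no defect, and $LK'/K'$ is a tower of Kummer extensions of degree $p$. So $D$ is a translate of $D'=D(\theta,K'')$, for a Kummer generator $\theta$ of one of the steps $K''(\theta)/K''$. For $z\in K''$ we have $v(\theta-z)=v(\zeta\theta-z)$, whence $v(\theta-z)\le v(\theta)+v(\zeta-1)$. Thus $v(\theta)\in D'$ and $v(\theta)+2v(p)\notin D'$. Therefore, $v(p)\notin H(D)$.
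\end{proof}

\begin{example}
Let $L=K(\theta)$ be unibranched and immediate of degree $p$. Replacing $\theta$ with $c\theta$, $c\in K^*$, translates the cut $D(\theta,K)$ by an arbitrary element of $vL$. So Theorem \ref{main} cannot in general be sharpened by dividing by a smaller group of translations.
\end{example}

\begin{example}
Let $[pD]\ne[D]$, and use Theorem \ref{real} to find $L/K$ with $\Def(L/K)=m[D]$. The right side of (\ref{tele}) must have at least $m$ terms. Hence, for every system of generators, the chains contain $m$ limit augmentations of defect $p$.
\end{example}

\begin{example}\label{exAS}
Let $\Lambda\subset\mathbb R$ be a nonzero free $\Z[1/p]$-module, and let $K$ be the henselization of $\mathbb F_p(t^\lambda\mid\lambda\in\Lambda)$, with $v(t^\lambda)=\lambda$. This field is perfect and has rank one. Fix a power $q>2$ of $p$ and a positive $\lambda\in\Lambda$. Let $\theta$ be a root of
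\[
x^q-t^\lambda x-t^{-\lambda}.
\]
Put $a_1=t^{-\lambda/q}$ and $a_{n+1}=(t^\lambda a_n)^{1/q}$. The values $v(a_n)$ increase to $\lambda/(q-1)$. The element $\eta_n=\theta-a_1-\cdots-a_n$ satisfies $\eta_n^q-t^\lambda\eta_n=a_{n+1}^q$, so that $v(\eta_n)=v(a_{n+1})$. Every element of $K$ lies in the completion, and so is a series with finitely many terms below any given exponent. Hence, no $c\in K$ has $v(\theta-c)\ge\lambda/(q-1)$, and
\[
D:=D(\theta,K)=\Gamma_{<\lambda/(q-1)}.
\]
We draw two consequences.

\medskip\noindent\textbf{Case 1.} Suppose that $\Lambda$ has infinite rank as a $\Z[1/p]$-module. Then $\Lambda/(q-1)\Lambda$ is infinite. As $\lambda$ varies, we obtain infinitely many distances modulo $vK$, all from elements of degree at most $q$. This answers the question of \cite{BK} in the negative.

\medskip\noindent\textbf{Case 2.} Take $\Lambda=\Z[1/p]$, $\lambda=1$ and $q=p^2$. Modulo $vK$ we have $[pD]\ne[D]=[p^2D]$, because $1/(p+1)\notin\Lambda$. Since $K$ is perfect, (\ref{dich}) forces the limit augmentation with cut $D$ to have defect $p^2$. So $L=K(\theta)$ is immediate of degree $p^2$. It is also generated by $\theta^p$, and $D(\theta^p,K)=pD$. The limit augmentations attached to the two generators have inequivalent cuts. Nevertheless, as Theorem \ref{main} requires,
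\[
\seg D{p^2}=[D]+[pD]=\seg{pD}{p^2}.
\]
\end{example}

\end{document}
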